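\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\newcommand{\err}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X^\ast}
\newcommand{\Xss}{X^{\ast\ast}}
\newcommand{\K}{\mathcal K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The strong diameter two property and Baire category]
{The strong diameter two property, $L_1$ and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Abrahamsen, Lima, Nygaard
  and Troyanski that $L_1[0,1]$ embeds isometrically into the bidual
  of every Banach space with the strong diameter 2 property. The proof
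  is one application of Baire's theorem, and it shows that a typical
  contraction from $L_1[0,1]$ into the bidual is an isometry. We also
  observe that this stronger conclusion characterizes the strong
  diameter 2 property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a non-zero real Banach space with closed unit ball
$B_X$, unit sphere $S_X$ and dual $\Xs$. We regard $X$ as a subspace
of $\Xss$. The \emph{slices} of $B_X$ are the sets
\begin{equation*}
  S(x^*,\eps)=\{x\in B_X : x^*(x)>1-\eps\},
  \qquad x^*\in S_{\Xs},\ \eps>0.
\end{equation*}
Equivalently, they are the non-empty sets
$\{x\in B_X : x^*(x)>\alpha\}$ with $x^*\in\Xs$ and $\alpha\in\err$.
The following notion comes from \cite{ALN}.

\begin{defn}
  The space $X$ has the \emph{strong diameter 2 property} (SD2P) if
  $\sum_{j=1}^m\lambda_jS_j$ has diameter 2 whenever $S_1,\dots,S_m$
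  are slices of $B_X$ and $\lambda_1,\dots,\lambda_m\ge 0$ have sum 1.
\end{defn}

Abrahamsen, Lima, Nygaard and Troyanski \cite[Theorem~2.5]{ALNT}
proved that the SD2P forces $\Xss$ to contain $L_1[0,1]$
isometrically, and hence to be neither smooth nor strictly convex.
Their proof has three stages. First, $\Xs$ is octahedral by a duality
theorem from \cite{HLP}. Next, an induction based on an idea of
Pfitzner \cite{Pf} produces an asymptotically isometric copy of
$\ell_1$ in $\Xs$. Finally, the copy of $L_1[0,1]$ is supplied by a
theorem of Dilworth, Girardi and Hagler \cite[Theorem~2]{DGH}, whose
proof constructs a quotient map onto $C[0,1]$ and extends it using the
injectivity of $C[0,1]^{**}$.

Nygaard, P\~oldvere, Troyanski and Viil \cite[Section~4]{NPTV} later
shortened the second stage. They also showed how to obtain the failure
of smoothness and strict convexity without the third stage, but that
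argument does not give a copy of $L_1[0,1]$.

The aim of this note is to prove the full theorem without any of the
three stages. This is done in Section~\ref{sec:L1}. The contractions
from $L_1[0,1]$ into $\Xss$ form a compact space, and the SD2P implies
that those which almost preserve the norm of a given step function
form a dense open subset. Baire's theorem then yields an isometry. No
sequence is constructed by induction and no operator is extended. In
Section~\ref{sec:char} we show that the density of the isometries is
in fact equivalent to the SD2P.

The one geometric tool is Bourgain's lemma (see
\cite[Lemma~II.1]{GGMS}), which holds in every Banach space and whose
proof we include. Its use together with the SD2P is standard, see
\cite{ALN}. From diameter 2 we only retain that a set reaches
arbitrarily close to the unit sphere, a point of view found in
\cite[Theorem~3.1]{LMR}. Relating convex combinations of slices to
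operators on $L_1[0,1]$ is a theme of \cite{GGMS}, and category
arguments in spaces of contractions are also well established. For
instance, Eisner \cite{E} showed that a typical contraction on
$\ell_2$, in the weak operator topology, is unitary. What we add is
the observation that the SD2P provides exactly the density needed for
such an argument.

Apart from finite-dimensional convexity, we use only the theorems of
Banach--Alaoglu, Tychonoff, Goldstine and Baire, the last one for
compact Hausdorff spaces. We write $L_1$ for $L_1[0,1]$, and an
\emph{isometry} is a linear isometric embedding, not necessarily onto.

\section{Isometric copies of $L_1$ in $\Xss$}\label{sec:L1}

We begin with Bourgain's lemma.

\begin{lem}[Bourgain]\label{lem:bourgain}
  Every non-empty relatively weakly open subset $U$ of $B_X$ contains
  a finite convex combination of slices of $B_X$.
\end{lem}

\begin{proof}
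  Take $x_0\in U$ and a bounded linear map $R\colon X\to\err^k$ such
  that $U$ contains every $x\in B_X$ with $|Rx-Rx_0|<1$. Write $Rx_0$
  as a convex combination $\sum_j\lambda_jp_j$ of extreme points of
  the compact convex set $C=\overline{R(B_X)}$. The set
  $D_j=\{p\in C:|p-p_j|\ge1\}$ has compact convex hull, and this hull
  misses the extreme point $p_j$. So some open half-space $H_j$
  contains $p_j$ and misses $D_j$. Then $S_j=B_X\cap R^{-1}(H_j)$ is
  non-empty, hence a slice, and $|Rx-p_j|<1$ for $x\in S_j$. By the
  triangle inequality, $\sum_j\lambda_jS_j\subset U$.
\end{proof}

Let $\K$ be the set of linear operators $T\colon L_1\to\Xss$ with
$\|T\|\le1$, equipped with the topology of pointwise weak$^*$
convergence. It is a compact Hausdorff space, being a closed subset of
the product of the weak$^*$ compact balls $\|f\|B_{\Xss}$, $f\in L_1$.
The dyadic step functions are dense in $L_1$ and $\K$ is uniformly
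bounded, so the topology of $\K$ is already generated by the maps
$T\mapsto(Tf)(x^*)$ with $f$ a dyadic step function and $x^*\in\Xs$.

\begin{thm}\label{thm:main}
  Suppose that $X$ has the SD2P. Then $L_1$ embeds isometrically into
  $\Xss$. In fact, the isometries form a dense $G_\delta$ subset of
  $\K$.
\end{thm}

\begin{proof}
  For a dyadic step function $h$ of norm one and $\eps>0$, put
  \begin{equation*}
    G(h,\eps)=\{T\in\K:\|Th\|>1-\eps\}.
  \end{equation*}
  This set is open, since the norm of $\Xss$ is weak$^*$ lower
  semicontinuous. We claim that it is dense.

  Let $V$ be a basic neighbourhood of $T_0\in\K$, defined by finitely
  many dyadic step functions and functionals. Choose $n$ so large that
  these step functions and $h$ are constant on each of the dyadic
  intervals $I_1,\dots,I_{2^n}$ of length $2^{-n}$. They are then
  linear combinations of the functions $e_i=2^n\chi_{I_i}$. Hence
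  $h=\sum_ia_ie_i$ with $\sum_i|a_i|=1$, and there are weak$^*$ open
  sets $W_i\ni T_0e_i$ such that
  \begin{equation*}
    \{T\in\K : Te_i\in W_i\text{ for all }i\}\subset V.
  \end{equation*}

  The sets $U_i=W_i\cap B_X$ are relatively weakly open in $B_X$, and
  they are non-empty by Goldstine's theorem. By
  Lemma~\ref{lem:bourgain}, each of $U_i$ and $-U_i$ contains a convex
  combination of slices, and therefore so does
  $\sum_ia_iU_i=\sum_i|a_i|(\pm U_i)$. By the SD2P this set has
  diameter 2, so there are $x_i\in U_i$ with
  $\|\sum_ia_ix_i\|>1-\eps$. The operator
  \begin{equation*}
    Tf=\sum_i\Big(\int_{I_i}f\Big)\,x_i,\qquad f\in L_1,
  \end{equation*}
  belongs to $\K$ and satisfies $Te_i=x_i$. Thus
  $T\in V\cap G(h,\eps)$, which proves the claim.

  Now let $(h_k)$ be a sequence of norm-one dyadic step functions
  which is dense in $S_{L_1}$. An operator in $\K$ is an isometry
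  precisely when it belongs to $\bigcap_{k,m\ge1}G(h_k,1/m)$. By
  Baire's theorem this $G_\delta$ set is dense in $\K$, and in
  particular non-empty.
\end{proof}

The span of two disjointly supported unit vectors of $L_1$ is
isometric to $\ell_1^2$, whose unit ball is a square. Smoothness and
strict convexity pass to subspaces, so we recover
\cite[Corollary~2.6]{ALNT}.

\begin{cor}
  A Banach space whose bidual is smooth or strictly convex fails the
  SD2P.
\end{cor}

\begin{rem}
  The same argument embeds $L_1$ isometrically into any dual space
  $Y^*$ in which all finite convex combinations of weak$^*$ slices of
  the unit ball have diameter 2. One takes $R$ weak$^*$ continuous in
  Lemma~\ref{lem:bourgain} and replaces both $X$ and $\Xss$ by $Y^*$
  with its weak$^*$ topology. Goldstine's theorem is then not needed.
\end{rem}

\section{A characterization of the strong diameter 2 property}
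\label{sec:char}

The mere existence of an isometry from $L_1$ into $\Xss$ does not
imply the SD2P. For example, the bidual of $c_0\oplus_1\err$ contains
$\ell_\infty$, and hence $L_1$, while the functional $(0,1)$ defines
slices of arbitrarily small diameter. The second assertion of
Theorem~\ref{thm:main}, however, has a converse. It may be compared
with Rueda Zoca's characterization of the Daugavet property for
separable $X$ by the weak$^*$ density in $B_{\Xss}$ of the
$L$-orthogonal elements \cite[Theorem~3.2]{RZ}.

\begin{thm}\label{thm:char}
  For a Banach space $X$, the three conditions below are equivalent.
  \begin{enumerate}
  \item\label{it:a} $X$ has the SD2P.
  \item\label{it:b} The isometries form a dense $G_\delta$ subset of
    $\K$.
  \item\label{it:c} The isometries are dense in $\K$.
  \end{enumerate}
\end{thm}

\begin{proof}
  \ref{it:a} $\Rightarrow$ \ref{it:b} is Theorem~\ref{thm:main}, and
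  \ref{it:b} $\Rightarrow$ \ref{it:c} is trivial.

  \ref{it:c} $\Rightarrow$ \ref{it:a}. Let
  $C=\sum_{j=1}^m\lambda_jS_j$ be a convex combination of slices
  $S_j=S(x_j^*,\eps_j)$. Split $[0,1]$ into $2m$ intervals
  $I_1,\dots,I_m,J_1,\dots,J_m$ of equal length, and put
  $u_j=2m\chi_{I_j}$ and $v_j=2m\chi_{J_j}$. The set
  \begin{equation*}
    \{T\in\K : (Tu_j)(x_j^*)>1-\eps_j\text{ and }
    (Tv_j)(x_j^*)>1-\eps_j\text{ for all }j\}
  \end{equation*}
  is open. It is non-empty, since it contains
  $f\mapsto\sum_j(\int_{I_j\cup J_j}f)\,x_j$ for any choice of
  $x_j\in S_j$. So it contains an isometry $T$.

  By Goldstine's theorem, $Tu_j$ and $Tv_j$ lie in the weak$^*$
  closure of $S_j$ in $\Xss$. Hence $T(\sum_j\lambda_ju_j)$ and
  $T(\sum_j\lambda_jv_j)$ lie in the weak$^*$ closure of $C$. The
  distance between them is $\|\sum_j\lambda_j(u_j-v_j)\|=2$. Since the
  norm is weak$^*$ lower semicontinuous, $C$ has the same diameter as
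  its weak$^*$ closure, and so $C$ has diameter 2.
\end{proof}

\end{document}
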